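# A lighter salad of cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aaronson, Lemańczyk and Volný which realises commuting surjective endomorphisms of a locally compact Abelian group in the centraliser of an ergodic group extension. The tools are the mean ergodic theorem and the Hahn–Banach theorem; neither essential values nor Rokhlin towers are used. The same lemmas give their theorem on flows.

## §0 Introduction

Fix an invertible, ergodic, measure preserving transformation $T$ of a standard probability space $(X,\mathcal B,m)$, and a locally compact, second countable Abelian group $G$ with Haar measure $m_G$. Each measurable $\varphi:X\to G$ determines a *skew product*
$$T_\varphi(x,y)=(Tx,\,y+\varphi(x)),$$
which preserves $\mu=m\times m_G$. We write $\partial f=f\circ T-f$ for the coboundary of $f:X\to G$, and $\operatorname{End}(G)$ for the semigroup of continuous surjective endomorphisms of $G$.

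### The centraliser

A *commutor* of a transformation is a non-singular map commuting with it, and $C(\cdot)$ denotes the group of invertible commutors. Our concern is with commutors of $T_\varphi$ of the form
$$Q(x,y)=(Sx,\,w(y)+\psi(x)),\tag{$*$}$$
where $S$ is a commutor of $T$, $w\in\operatorname{End}(G)$, and $\psi:X\to G$ is measurable. As in [A-L-V], $\mathcal L_\varphi$ and $\mathcal E_\varphi$ are the sets of those $S$ and those $w$ which occur. When $T_\varphi$ is ergodic, $S$ determines $w$ (see the lifting lemma below), and one writes $w=\pi_\varphi(S)$.

If $w$ is not injective, such a commutor makes $T_\varphi$ non-coalescent. If $w$ does not preserve $m_G$, it makes $T_\varphi$ squashable.

### The main results

We reprove theorems 1 and 2 of [A-L-V]. Actions are taken to be Borel and, after removal of an invariant null set, free actions have trivial stabilisers everywhere. For $d=\infty$, the group $\mathbb Z^{d+1}$ is the direct sum.

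**Theorem 1.** *Let $d\le\infty$, and let $T$ and $S_i\in C(T)$ $(1\le i\le d)$ generate a free, probability preserving $\mathbb Z^{d+1}$ action. For any commuting $w_i\in\operatorname{End}(G)$ $(1\le i\le d)$, there is a measurable $\varphi:X\to G$ such that $T_\varphi$ is ergodic and, for every $i$,*
$$S_i\in\mathcal L_\varphi,\qquad w_i\in\mathcal E_\varphi,\qquad \pi_\varphi(S_i)=w_i .$$

**Theorem 2.** *Let $T$ and a flow $\{S_t:t\in\mathbb R\}\subset C(T)$ generate a free, probability preserving $\mathbb Z\times\mathbb R$ action. Then there are a measurable $\varphi:X\to\mathbb R$ with $T_\varphi$ ergodic, and a flow $\{Q_t:t\in\mathbb R\}\subset C(T_\varphi)$ with*
$$Q_t(x,y)=(S_tx,\,e^ty+\psi_t(x)).$$
*Thus $\pi_\varphi(S_t)$ is multiplication by $e^t$.*

### Earlier work

Non-coalescent circle extensions over free $\mathbb Z^2$ actions were obtained in [L-L-T]. For extensions by compact groups with a prescribed subgroup in the centraliser, see [Dan].

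In [A-L-V], $\varphi$ is a series of coboundaries whose transfer functions are transported through Rokhlin towers by the $w_i$. Ergodicity is proved there by finite essential value conditions, a method continued in [A-W]. This needs Schmidt's criterion, a stability lemma for the conditions, and two different inductive steps. The step for theorem 1 starts from an auxiliary ergodic cocycle of small support, and the step for theorem 2 from a quantitative form of Hopf's equivalence lemma.

We keep the series and the transport from [A-L-V], and replace the rest.

### A condition for ergodicity by spreading

We ask of a transfer function only that its values be well spread over $G$, in an $L^1$ sense. This is enough for ergodicity (§1). It is achieved by choosing the values to be transported at random, since a surjective endomorphism carries a well spread distribution to another one (§2). Both theorems then follow directly (§3), and $d=\infty$ needs no separate treatment.

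Several of the ideas have precedents. Producing ergodic or minimal skew products by perturbing the transfer function of a coboundary is a standard method; see [G-W] and [Ner]. The first half of the proof of lemma 2.1 is the classical Hahn–Banach proof of the mean ergodic theorem. For countable groups, the function $h$ of lemma 2.2 is a known consequence of the Rokhlin lemma [B-T, theorem 3.1]. We construct it directly, by the device of random minima from [Bro].

We first record the routine passage from a functional equation to a commutor (compare the semigroup embedding lemma of [A-L-V]).

**Lifting lemma.** *Let $S\in C(T)$, $w\in\operatorname{End}(G)$, and suppose that*
$$\varphi\circ S-w\circ\varphi=\partial\psi.\tag1$$
*Then $(*)$ defines a commutor $Q$ of $T_\varphi$. If $T_\varphi$ is ergodic, any two commutors of the form $(*)$ with the same $S$ have the same $w$.*

*Proof.* Equation (1) says exactly that $Q\circ T_\varphi=T_\varphi\circ Q$. For non-singularity, let $A\subset G$ be Borel and let $\nu$ be a probability equivalent to $m_G$. By Fubini's theorem,
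$$\int_G\nu\big(w^{-1}(A-g)\big)\,dg=m_G(A).$$
Since $w$ is onto, each $w^{-1}(A-g)$ is a translate of $w^{-1}A$. So $w^{-1}A$ is null if and only if $A$ is, and $Q$ is non-singular.

Given two commutors over $S$, the difference $(w-w')(y)+\psi(x)-\psi'(x)$ of their second coordinates is $T_\varphi$-invariant. It is therefore a.e. constant, which forces $w=w'$. ∎

## §1 A condition for ergodicity

Let $\|\cdot\|$ be the norm of $L^1(\mu)$. For $F\in L^1(\mu)$ and measurable $f:X\to G$, put
$$F^f(x,y)=F(x,y+f(x)),\qquad EF(y)=\int_XF(x,y)\,dm(x).$$
We regard $EF$ as a function on $X\times G$, so that $E$ is a contraction of $L^1(\mu)$. Let
$$L_0=\Big\{F\in L^1(\mu):\ \int_GF(x,y)\,dy=0\ \text{ for a.e. }x\Big\}.$$
If $F\in L_0$, then $F^f\in L_0$. Also,
$$H\in L^\infty(\mu)\text{ annihilates }L_0\iff H\text{ is a.e. a function of }x\text{ alone}.\tag2$$
The implication $\Leftarrow$ is Fubini's theorem. For $\Rightarrow$, fix $v\in L^1(G)$ with integral 1 and set $\bar H(x)=\int H(x,y)v(y)\,dy$. Testing $H$ against $F(x,y)-v(y)\int F(x,z)\,dz\in L_0$ gives $\int FH\,d\mu=\int F\bar H\,d\mu$ for all $F\in L^1(\mu)$.

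**Lemma 1.1.** *Let $F\in L^1(\mu)$ and $\|E(F^f)\|<\varepsilon$. There is $\delta>0$ such that, whenever $m([\varphi\ne\partial f])\le\delta$,*
$$\Big|\int_AF\,d\mu\Big|<\varepsilon\quad\text{for every }T_\varphi\text{-invariant set }A.$$

*Proof.* The measure preserving map $(x,y)\mapsto(x,y+f(x))$ conjugates $T_{\varphi-\partial f}$ to $T_\varphi$ and pulls $F$ back to $F^f$. So we may assume $f=0$.

Write $T_0=T\times\mathrm{Id}$. By the mean ergodic theorem for $T$, the averages $\frac1N\sum_{n<N}F\circ T_0^n$ converge in norm to $EF$. (This is immediate for products $u(x)v(y)$, which span a dense subspace.) Fix $N$ for which the average has norm less than $\varepsilon$.

Let $B=\bigcup_{n<N}T^{-n}[\varphi\ne0]$. For $n<N$, the maps $T_\varphi^n$ and $T_0^n$ agree off $B\times G$, whence
$$\|F\circ T_\varphi^n-F\circ T_0^n\|\le2\int_{T^nB\times G}|F|\,d\mu .$$
Since $m(T^nB)\le N\delta$, the right side tends to 0 with $\delta$, uniformly in $\varphi$. Thus, if $\delta$ is small enough and $A$ is invariant,
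$$\Big|\int_AF\,d\mu\Big|=\Big|\int_A\frac1N\sum_{n<N}F\circ T_\varphi^n\,d\mu\Big|\le\Big\|\frac1N\sum_{n<N}F\circ T_\varphi^n\Big\|<\varepsilon .\qquad∎$$

**Definition.** A family $V$ of measurable functions $X\to G$ is *spreading* if
$$\inf_{f\in V}\|E(F^f)\|=0\quad\text{for every }F\in L_0 .$$

**Proposition 1.2.** *For $k\ge1$, let $V_k$ be a spreading family whose members all satisfy $\partial f=0$ on a set $Y_k$, where $m(Y_k)\to1$. Then there are $k_1<k_2<\cdots$ and $f_j\in V_{k_j}$ such that $\sum_jm(X\setminus Y_{k_j})<\infty$ and $T_\varphi$ is ergodic, where*
$$\varphi=\sum_{j\ge1}\partial f_j .$$

By the Borel–Cantelli lemma, this series has only finitely many non-zero terms at almost every point.

*Proof.* Take a sequence $(F_j)$ in $L_0$, every tail of which is dense in $L_0$. Put $k_0=0$, $s_0=0$ and $\delta_0=1$. At step $j\geq 1$, make three choices.

1. Choose $k_j>k_{j-1}$ with $m(X\setminus Y_{k_j})\le\delta_{j-1}/2$.
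2. Choose $f_j\in V_{k_j}$ such that $s_j=s_{j-1}+f_j$ satisfies $\|E(F_j^{s_j})\|<1/j$. This is possible because $F_j^{s_{j-1}}\in L_0$.
3. Choose $0<\delta_j\le\delta_{j-1}/2$ as in lemma 1.1, for $F_j$, $s_j$ and $\varepsilon=1/j$.

Then, for every $j\ge0$,
$$m([\varphi\ne\partial s_j])\le\sum_{i>j}m(X\setminus Y_{k_i})\le\sum_{i>j}\frac{\delta_{i-1}}2\le\delta_j .$$
Hence a $T_\varphi$-invariant set $A$ satisfies $|\int_AF_j\,d\mu|<1/j$ for all $j\geq 1$, and so $1_A$ annihilates $L_0$. By (2), $A=A'\times G$ mod $\mu$. The set $A'$ is $T$-invariant, and therefore trivial. ∎

## §2 Spreading families

The first lemma shows that a large supply of random values suffices for spreading, whatever surjective endomorphisms are applied to them.

**Lemma 2.1.** *Let $\rho:X\to X$ be a Borel map with null fibres. Let $W_x\in\operatorname{End}(G)$ $(x\in X)$ be such that $x\mapsto W_x(a)$ is measurable for each $a\in G$. Then the functions*
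$$f(x)=W_x\big(\theta(\rho x)\big),\qquad\theta:X\to G\ \text{ Borel with finitely many values},\tag3$$
*form a spreading family.*

*Proof.* Fix $F\in L_0$ and $\varepsilon>0$. The formula $U_au(x,y)=u(x,y+W_x(a))$ defines an action of $G$ by isometries of $L^1(\mu)$. We first find an average of these isometries which makes $F$ small.

Suppose that $H\in L^\infty(\mu)$ annihilates all the functions $u-U_au$, and let $D\subset G$ be countable and dense. For a.e. $x$, the element $H(x,\cdot)$ of $L^\infty(G)$ is invariant under translation by $W_x(D)$. This set is dense, because $W_x$ is continuous and onto. So $H(x,\cdot)$ is a.e. constant, and $\int FH\,d\mu=0$.

By the Hahn–Banach theorem, there are therefore $u_1,\dots,u_r\in L^1(\mu)$ and $b_1,\dots,b_r\in G$ with
$$\Big\|F-\sum_{i=1}^r(u_i-U_{b_i}u_i)\Big\|<\frac\varepsilon2 .$$
For $M\ge1$, put $q=M^r$ and expand
$$P=\prod_{i=1}^r\Big(\frac1M\sum_{n<M}U_{b_i}^n\Big)=\frac1q\sum_{\ell=1}^qU_{a_\ell}.$$
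The factors are commuting contractions, so telescoping gives $\|P(u_i-U_{b_i}u_i)\|\le2\|u_i\|/M$. Fix $M$ so large that $\|PF\|<\varepsilon$.

We now imitate $P$ by a single function of the form (3). The probability $m\circ\rho^{-1}$ is non-atomic, so it carries independent Borel random variables $\xi_1,\xi_2,\dots$, each uniform on $\{1,\dots,q\}$. For fixed $\ell$, the functions $1_{[\xi_n\circ\rho=\ell]}-1/q$ are uniformly bounded and orthogonal in $L^2(m)$. Hence they tend to 0 weak$^*$ in $L^\infty(m)$.

Let $f_n$ be given by (3) with $\theta=a_{\xi_n}$. For a.e. $y$,
$$E(F^{f_n})(y)=\sum_{\ell=1}^q\int_X1_{[\xi_n\circ\rho=\ell]}(x)\,U_{a_\ell}F(x,y)\,dm(x)\ \longrightarrow\ EPF(y).$$
The convergence is dominated by the integrable function $\sum_\ell E|U_{a_\ell}F|$. Thus $\|E(F^{f_n})\|\to\|EPF\|<\varepsilon$. ∎

The second lemma provides $\rho$, together with a height function from which $W_x$ will be defined. Let $\Gamma$ be $\mathbb Z^r$ ($1\le r<\infty$) or $\mathbb Z\times\mathbb R$. Let $B_N\subset\Gamma$ consist of the elements whose coordinates all lie in $[-N,N]$.

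The case $\mathbb Z\times\mathbb R$, which is needed only for theorem 2, uses the classical existence of a cross-section ([A-K]; see [Wag] for the Borel form). *For a free, measure preserving Borel flow $\{S_t\}$, there are a Borel set $C$ and $c>0$ such that, for $x$ outside an invariant null set, $\{t:S_tx\in C\}$ is a two-sided infinite sequence with gaps at least $c$.* Subdividing long gaps, we may take all gaps in $[c,2c]$.

**Lemma 2.2.** *Let $\Gamma$ act freely on $X$, preserving $m$, and let $k\ge1$. There are a Borel map $\rho:X\to X$ with null fibres, a Borel map $h:X\to\Gamma$ with non-negative coordinates, and a set $Y$ with $m(Y)\ge1-2/k$, such that*
$$\rho(\gamma x)=\rho(x),\qquad h(\gamma x)=h(x)+\gamma\qquad(x\in Y,\ \gamma\in B_k).\tag4$$

*Proof.* If $\Gamma=\mathbb Z^r$, put $C=X$. Otherwise, let $C$ be the above cross-section for the flow, and discard the $\Gamma$-orbit of the exceptional set, which is null. The sets $C_N(x)=C\cap B_Nx$ are finite, and
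$$\frac{|C_{N-k}(x)|}{|C_{N+k}(x)|}\to1\quad\text{uniformly in }x,\text{ as }N\to\infty .$$
This is clear for $\mathbb Z^r$. For $\mathbb Z\times\mathbb R$, the bounds on the gaps show that both counts have order $N^2$ and differ by $O(N)$. Fix an integer $N>k$ for which the ratio always exceeds $1-1/k$.

Regard $X$ as a Borel subset of $[0,1)$. Cut $[0,1)$ into equal intervals so short that, for $x$ in a set $Z$ of measure at least $1-1/k$, the points of $C_{N+k}(x)$ lie in different intervals. Each permutation of the intervals gives a linear order on $X$, the usual order being kept inside each interval.

If $x\in Z$ and the permutation is uniformly random, every point of $C_{N+k}(x)$ is equally likely to be the least. By Fubini's theorem, we can fix an order for which
$$Y=\{x:\ \min C_{N+k}(x)\in C_{N-k}(x)\}$$
has measure at least $(1-1/k)^2\ge1-2/k$.

Put $\rho(x)=\min C_N(x)$. By freeness, there is a unique $n(x)\in B_N$ with $x=n(x)\rho(x)$. Put $h(x)=n(x)+(N,\dots,N)$. These maps are Borel; in the flow case this is because the successive times of visits to $C$ are Borel functions of $x$.

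For $\gamma\in B_k$, we have
$$C_{N-k}(x)\subset C_N(\gamma x)\subset C_{N+k}(x).$$
So, for $x\in Y$, the point $\rho(\gamma x)=\min C_{N+k}(x)$ does not depend on $\gamma\in B_k$. Freeness now gives $n(\gamma x)=n(x)+\gamma$, proving (4).

Finally, the fibre $\rho^{-1}\{z\}$ is contained in $B_Nz$. It has infinitely many disjoint translates under $\Gamma$, and so it is null. ∎

## §3 Proof of theorems 1 and 2

*Proof of theorem 1.* For $k\ge1$, put $r=\min(k,d)$. Apply lemma 2.2 to the $\mathbb Z^{r+1}$ action of $T,S_1,\dots,S_r$, obtaining $\rho$, $h=(h_0,\dots,h_r)$ and $Y_k$. Set
$$W_x=w_1^{h_1(x)}\circ\cdots\circ w_r^{h_r(x)}\in\operatorname{End}(G),$$
and let $V_k$ be the spreading family (3). By (4) and the commutativity of the $w_i$, every $f\in V_k$ satisfies
$$f\circ T=f,\qquad f\circ S_i=w_i\circ f\quad(1\le i\le r)\qquad\text{on }Y_k .$$

Proposition 1.2 gives $f_j\in V_{k_j}$ and $\varphi=\sum_j\partial f_j$ with $T_\varphi$ ergodic. Almost every $x$ lies in all but finitely many $Y_{k_j}$, and each $i$ satisfies $i\le\min(k_j,d)$ for large $j$. Hence
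$$\psi_i=\sum_{j\ge1}(f_j\circ S_i-w_i\circ f_j)$$
has only finitely many non-zero terms at almost every point. Summing the identities
$$(\partial f_j)\circ S_i-w_i\circ\partial f_j=\partial(f_j\circ S_i-w_i\circ f_j)$$
gives $\varphi\circ S_i-w_i\circ\varphi=\partial\psi_i$. The lifting lemma completes the proof. ∎

*Proof of theorem 2.* For $k\ge1$, apply lemma 2.2 to the $\mathbb Z\times\mathbb R$ action, obtaining $\rho$, $h=(h_0,h_1)$ and $Y_k$. Set $W_x(y)=e^{h_1(x)}y$, and let $V_k$ be the spreading family (3). By (4), every $f\in V_k$ satisfies
$$f(T^nS_tx)=e^tf(x)\qquad(x\in Y_k,\ |n|\le k,\ |t|\le k).$$
Take $f_j$ and $\varphi=\sum_j\partial f_j$ from proposition 1.2, so that $T_\varphi$ is ergodic.

Let $X_0$ be the set of $x$ such that, for each $(n,t)$, we have $f_j(T^nS_tx)=e^tf_j(x)$ for all large $j$. This set is invariant under the action, and it has full measure because it contains $\liminf_jY_{k_j}$. On $X_0$, the series for $\varphi$ and the series
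$$\psi_t=\sum_{j\ge1}(f_j\circ S_t-e^tf_j)\qquad(t\in\mathbb R)$$
are pointwise finite, and $\psi_t(x)$ is jointly measurable. Term by term, we have on $X_0$
$$\varphi\circ S_t-e^t\varphi=\partial\psi_t,\qquad\psi_{t+u}=\psi_t\circ S_u+e^t\psi_u\qquad(t,u\in\mathbb R).$$
By the lifting lemma, the first identity makes $Q_t(x,y)=(S_tx,e^ty+\psi_t(x))$ a commutor of $T_\varphi$. The second says that $Q_{t+u}=Q_t\circ Q_u$. As $Q_0=\mathrm{Id}$, the $Q_t$ form a flow in $C(T_\varphi)$. ∎
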